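\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{\bf Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cG}{\mathcal G}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\ee}{\mathfrak e}
\newcommand{\mm}{\mathfrak m}
\newcommand{\nn}{\mathfrak n}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\tp}{\tilde\phi}
\newcommand{\ts}{\tilde\sigma}
\newcommand{\td}{\tilde d}

\begin{document}

\title[Global stability of the hedgehog]{Global Stability and Decay Rates of the Hedgehog for the Liquid Crystals System in $\mathbb R^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the flow of nematic liquid crystals in $\R^3$ in the presence of a point defect. Every Leray solution whose direction field differs initially from the radial hedgehog by an $H^1$ function, of any size, approaches the family of translates of the hedgehog. For localized data it converges to the hedgehog itself, at an algebraic rate which depends on the viscosity. For unit viscosity the $L^2$ norm of the velocity is $O(t^{-3/4-\gamma/2})$ with $\gamma=\frac12\big(\sqrt{15-2\sqrt{41}}-1\big)$, and this rate is optimal.
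\end{abstract}

\maketitle

\section{Introduction}

We are concerned with the large time behavior of a point defect in the model of Lin and Liu \cite{LL} for nematic liquid crystals:
\begin{equation}\label{LCD}
\begin{split}
u_t+u\cdot\nabla u+\nabla p&=\nu\Delta u-\nabla\cdot(\nabla d\otimes\nabla d),\\
d_t+u\cdot\nabla d&=\Delta d-f(d),\\
\nabla\cdot u&=0
\end{split}
\end{equation}
in $\R^3\times(0,\infty)$. The unknowns are the velocity $u\in\R^3$, the pressure $p$ and the direction field $d\in\R^3$. The viscosity $\nu$ is a positive constant, $(\nabla d\otimes\nabla d)_{ij}=\partial_id\cdot\partial_jd$, and
\[
f=\nabla F,\qquad F(d)=\tfrac14(|d|^2-1)^2 .
\]
The Ginzburg--Landau parameter has been set equal to one by a parabolic rescaling.

Write $r=|x|$, $\theta=x/r$ and $\jx=(1+r^2)^{1/2}$. The basic point defect is the \emph{hedgehog} $H(x)=g(r)\theta$, where
\begin{equation}\label{ode}
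g''+\frac2rg'-\frac2{r^2}g+g(1-g^2)=0,\qquad g(0)=0,\quad g(\infty)=1 .
\end{equation}
Together with $u=0$, each translate $H_a=H(\cdot-a)$ is a steady solution of \eqref{LCD}. Our initial conditions are
\begin{gather}
u(\cdot,0)=u_0\in L^2(\R^3),\qquad\nabla\cdot u_0=0,\label{initu}\\
d(\cdot,0)=d_0,\qquad d_0-H\in H^1(\R^3),\qquad|d_0|\le1.\label{initd}
\end{gather}
No smallness or symmetry is assumed. For instance, any unit vector field with $d_0-x/|x|\in H^1$ is allowed, and such a field may contain any number of additional pairs of defects.

The energy $\int\frac12|\nabla d|^2+F(d)$ of these fields is infinite, so it is measured relative to $H$. Throughout the paper
\[
\phi=d-H,\qquad\sigma=|d|^2-g^2=2H\cdot\phi+|\phi|^2,\qquad h=\Delta d-f(d),
\]
and
\[
E(d)=\int_{\R^3}\frac12|\nabla\phi|^2-\frac12(1-g^2)|\phi|^2+\frac14\sigma^2\,dx .
\]
If $\phi$ has compact support, $E(d)$ is the difference of the energies of $d$ and $H$. The total energy and its dissipation are
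\[
\cE=\tfrac12\|u\|_{L^2}^2+E(d),\qquad D=\nu\|\nabla u\|_{L^2}^2+\|h\|_{L^2}^2 .
\]

System \eqref{LCD} is a simplification of the theory of Ericksen \cite{Er} and Leslie \cite{Le}. On bounded domains its long time behavior was studied in \cite{LL}, and Wu \cite{Wu} proved convergence to a single equilibrium by means of the \L ojasiewicz--Simon inequality. Dai, Qing and Schonbek \cite{DQS} pointed out that the compactness behind this method is lost in $\R^3$. They avoided the difficulty by taking small perturbations of a \emph{constant} direction field, for which they proved algebraic decay. In the same setting Dai and Schonbek \cite{DS} obtained the rates of the heat equation. This setting excludes defects.

For the hedgehog the known results are static. Its linear stability goes back to Gustafson \cite{Gu}. Millot and Pisante \cite{MP} proved that, up to symmetries, it is the only nonconstant local minimizer whose energy grows at most linearly. The motion of point defects has been studied formally \cite{PR}, and formal and numerical work shows that the induced flow changes the speed of defects \cite{KLM,TDY}. We know of no earlier theorem on convergence to a defect for \eqref{LCD} in $\R^3$, even for small data.

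Three difficulties are absent for a constant direction field. First, the integrand of $E$ has no sign, and $E$ does not control the position of the defect. Second, the linearized operator has no spectral gap, and the translation modes $\partial_iH\sim1/r$ are not in $L^2$. Third, because $|\nabla H|\sim1/r$, the two equations are coupled at the linear level by terms which have the same scaling as the diffusion.

By a \emph{Leray solution} we mean a distributional solution of \eqref{LCD}, \eqref{initu}, \eqref{initd} such that $|d|\le1$, the pair $(u,\phi)$ is weakly continuous in $L^2\times H^1$ and belongs to $L^2(0,T;H^1\times H^2)$ for every $T$, and
\begin{equation}\label{energy}
\cE(t)+\int_s^tD\le\cE(s)\qquad\text{for $s=0$ and a.e. $s>0$, and all $t\ge s$.}
\end{equation}
Such solutions are constructed in the appendix.

\begin{Theorem}\label{exist}
For all data \eqref{initu}, \eqref{initd} there exists a Leray solution.
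\end{Theorem}

The first main result says that the translates of $H$ attract all of these solutions.

\begin{Theorem}\label{stab}
Let $\nu>0$ and let $(u,d)$ be any Leray solution. Then $\cE(t)\to0$ as $t\to\infty$. There is a continuous curve $a(t)=o(t^{1/4})$ such that
\[
\|u(t)\|_{L^2}+\|\nabla(d(t)-H_{a(t)})\|_{L^2}+\big\||d(t)|^2-|H_{a(t)}|^2\big\|_{L^2}\to0 .
\]
\end{Theorem}

The rate of convergence is governed by the number
\begin{equation}\label{gamma}
\gamma=\frac12\left(\sqrt{13+\frac2\nu-2\sqrt{\Big(2+\frac1\nu\Big)^2+32}}-1\right)\in(0,1).
\end{equation}
One has $\gamma<\frac12$ exactly when $\nu>\frac{20}{63}$. For $\nu=1$, the value used in \cite{DQS,DS}, $\gamma=0.2405\ldots$

\begin{Theorem}\label{rate}
Let $\nu>0$, $0<\kappa\le\gamma$ and $\kappa<\frac12$. Assume that
\[
\delta:=\|u_0\|_{L^2}+\|d_0-H\|_{H^1}+\|\jx^\kappa u_0\|_{L^1}+\|\theta\times d_0\|_{L^1}<\infty .
\]
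Then for every Leray solution there is a constant $C$ such that, for all large $t$,
\begin{align}
\cE(t)^{1/2}+\|u(t)\|_{L^2}+\|\nabla(d(t)-H_{a(t)})\|_{L^2}&\le Ct^{-\frac34-\frac\kappa2},\label{r1}\\
\|d(t)-H\|_{L^2}&\le Ct^{-\frac14-\frac\kappa2},\label{r2}\\
|a(t)|+\|\nabla(d(t)-H)\|_{L^2}+\|d(t)-H\|_{L^\infty}&\le Ct^{-\frac12-\frac\kappa2}.\label{r3}
\end{align}
\end{Theorem}

In particular, all zeros of $d(t)$ lie within $O(t^{-(1+\kappa)/2})$ of the origin. If $\nu>\frac{20}{63}$ we may take $\kappa=\gamma$, and then \eqref{r1} cannot be improved.

\begin{Theorem}\label{sharp}
Let $\nu>\frac{20}{63}$ and $\kappa=\gamma$. There are $\delta_0,C_0>0$ and a smooth divergence free field $W=O(\jx^\gamma)$, which is not a gradient, with the following property. If $\delta\le\delta_0$ and
\begin{equation}\label{moment}
\Big|\int_{\R^3}u_0\cdot W+(d_0-H)\cdot(W\cdot\nabla H)\,dx\Big|>C_0\delta^2,
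\end{equation}
then every Leray solution satisfies, for some $c>0$,
\[
\cE(t)\ge c\,t^{-\frac32-\gamma}\quad\text{for a.e. }t\ge1,\qquad\limsup_{t\to\infty}t^{\frac34+\frac\gamma2}\|u(t)\|_{L^2}>0 .
\]
\end{Theorem}

Since $W$ is not a gradient, there are divergence free $U\in C_c^\infty$ with $\int U\cdot W\neq0$. Condition \eqref{moment} holds when $d_0=H$ and $u_0$ is a small nonzero multiple of such a field.

In place of the \L ojasiewicz--Simon inequality we use an estimate which holds arbitrarily far from equilibrium (Lemma \ref{Le:radial}). It is a quantitative form of the division method of Mironescu \cite{Mi} and Millot--Pisante \cite{MP}. The rates come from Schonbek's Fourier splitting \cite{Sch}, with the linearized semigroup taking the place of the frequency cutoff; compare \cite{BM}. The number $\gamma$ enters because the hedgehog acts on the fluid as a friction of size $r^{-2}$. Exponents depending on the viscosity were found formally near planar disclinations in \cite{KLM}.

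Section 2 contains the proof of Theorem \ref{stab}. Section 3 treats the linearized system. Theorems \ref{rate} and \ref{sharp} are proved in Section 4, and Theorem \ref{exist} in the appendix.

\section{Convergence of the direction field}

We write $\|\cdot\|_p$ for the norm of $L^p(\R^3)$, $\|\cdot\|=\|\cdot\|_2$, and $(\cdot,\cdot)$ for the integral pairing. The constant in $\lesssim$ depends only on $\nu$ and $\kappa$ unless stated otherwise. The inequalities of Sobolev and Hardy in $\dot H^1=\{\xi\in L^6:\nabla\xi\in L^2\}$ are used without comment. We need two published results. The first is contained in Section 2 and the main theorem of \cite{MP}.

\begin{Proposition}[\cite{MP}]\label{Pr:MP}
The map $H$ is smooth, $g$ is increasing, $g'(0)>0$, $r^2(1-g^2)\to2$ as $r\to\infty$, and
\[
|\nabla H|\lesssim\jx^{-1},\qquad|\nabla^2H|\lesssim\jx^{-2},\qquad g'\lesssim\jx^{-3}.
\]
Moreover $E(H+\phi)\ge0$ for all $\phi\in C_c^\infty$, and hence for all $\phi\in H^1$.
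\end{Proposition}

The second follows from the almost monotonicity formula of Lin and Wang \cite[Lemma 3.1]{LW} and the Cauchy--Schwarz inequality.

\begin{Proposition}[\cite{LW}]\label{Pr:LW}
Let $d\in H^1_{loc}$, $|d|\le1$ and $h\in L^2$. Then
$\Theta(x,s)=s^{-1}\int_{B_s(x)}\big(|\nabla d|^2+F(d)\big)$ satisfies $\Theta(x,s)\lesssim\Theta(x,\rho)+\rho\|h\|^2$ for $0<s\le\rho$.
\end{Proposition}

Let $L\xi=-\Delta\xi-(1-g^2)\xi+2(H\cdot\xi)H$. Then
\begin{equation}\label{h}
h=\Delta\phi+(1-g^2)\phi-\sigma d=-L\phi-N,\qquad N=\sigma\phi+|\phi|^2H .
\end{equation}
The quadratic form $Q$ of $L$ is bounded on
\[
\cH=\{\xi\in\dot H^1:H\cdot\xi\in L^2\},\qquad\|\xi\|_\cH=\|\nabla\xi\|+\|H\cdot\xi\|.
\]
Since $C_c^\infty$ is dense in $\cH$, Proposition \ref{Pr:MP} gives $Q\ge0$. We have $\partial_iH\in\cH$, $L\partial_iH=0$, and
\begin{equation}\label{ell}
\|\xi\|_\infty+\|\nabla\xi\|_3\lesssim\|\nabla\xi\|_{H^1}\lesssim\|\xi\|_\cH+\|L\xi\| .
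\end{equation}

Call $d$ \emph{admissible} if $|d|\le3$, $\phi\in\dot H^1$ and $\sigma,h\in L^2$. In that case \eqref{h} and local elliptic estimates give
\begin{equation}\label{H2}
\|\nabla^2\phi\|\lesssim\|h\|+\|\nabla\phi\|+\|\sigma\|,\qquad\|d\|_{C^{1/2}(\R^3)}\lesssim1+\|h\| .
\end{equation}
For $\xi\in\dot H^1$ with $d\cdot\xi\in L^2$, the first variation of $E$ is
\[
B_d(\xi)=\int\nabla\phi:\nabla\xi-(1-g^2)\phi\cdot\xi+\sigma\,d\cdot\xi .
\]
It equals $-(h,\xi)$ when $\xi\in H^1$. Furthermore
\begin{equation}\label{transl}
B_d(\partial_id)=0 .
\end{equation}
Indeed, by $L\partial_iH=0$ and integration by parts the first two terms contribute $-\frac12\int\sigma\partial_i(g^2)$, while the third is $\frac12\int\sigma\partial_i(\sigma+g^2)$.

Given a center $a\in\R^3$, we put $\td=d(\cdot+a)$, $\tp=\td-H$, $\ts=|\td|^2-g^2$, and
\[
\ee=\|\nabla\tp\|+\|\ts\|,\qquad\mm=\ee\,(\ee+\|\phi\|).
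\]
In general $\tp\notin L^2$, even when $\phi\in L^2$. By \eqref{transl}, $E(\td)=E(d)$ for admissible $d$. By approximation the same holds whenever $\phi\in H^1$ and $|d|\le1$.

\subsection{An estimate for the radial derivative}

\begin{Lemma}\label{Le:radial}
If $d$ is admissible and $d(0)=0$, then
\[
\int\jx^{-1}\big|g\,\partial_r(\phi/g)\big|^2dx\lesssim\|h\|^2+\|h\|\,\|\nabla\phi\| .
\]
\end{Lemma}

\begin{proof}
Let $v=d/g=\theta+\phi/g$. By \eqref{ode},
\[
\frac hg=\Delta v+\frac{2g'}gv_r+\frac2{r^2}v+g^2(1-|v|^2)v .
\]
Define
\[
\Gamma(r)=\int_{S^2}\frac12|\nabla_\theta v|^2-|v|^2+\frac14r^2g^2(1-|v|^2)^2-\frac12r^2|v_r|^2\,d\theta .
\]
Multiply the equation by $r^2v_r$ and integrate over $S^2$. Since $|v|^2-1=\sigma/g^2$,
\begin{equation}\label{Gamma}
\Gamma'=\int_{S^2}\Big(r+\frac{2r^2g'}g\Big)|v_r|^2+\frac{(r^2g^2)'}{4g^4}\sigma^2-\frac{r^2}g\,h\cdot v_r\,d\theta .
\end{equation}
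Because $-\Delta_\theta\theta=2\theta$, the first two terms of $\Gamma$ add up to $g^{-2}\int_{S^2}(\frac12|\nabla_\theta\phi|^2-|\phi|^2)$. Hence $\Gamma\in L^1(1,\infty)$. Also $r\Gamma\in L^1(0,1)$, because $\nabla\phi\in L^6$ and $\phi=O(r^{1/2})$.

Let $\omega=\min(r/r_0,1)^2$, where $r_0$ is so small that $2rg'\ge g$ on $(0,r_0)$. By the preceding remarks $\omega\Gamma\to0$ along suitable sequences $r\to0$ and $r\to\infty$. Denote spherical means by a bar. The Poincar\'e inequality on $S^2$ gives
\[
-\Gamma\le4\pi|\bar v|^2+\frac12r^2\int_{S^2}|v_r|^2 .
\]
Multiply \eqref{Gamma} by $\omega$ and integrate by parts. As $\omega'=2\omega/r$ on $(0,r_0)$, we obtain
\begin{equation}\label{radial1}
\int\frac\omega r\Big(|v_r|^2+\frac{\sigma^2}{2g^2}\Big)dx\le\int\frac\omega g|h||v_r|\,dx+4\pi\int_0^{r_0}\omega'|\bar v|^2dr .
\end{equation}

We have $\bar v=\bar\phi/g$. Since $\phi(0)=0$,
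\[
\bar\phi(r)=\frac1{4\pi}\int_{B_r}\Big(\frac1{|x|}-\frac1r\Big)\big(h+\sigma d-(1-g^2)\bar\phi\big)\,dx .
\]
For small $r_0$ the last term can be absorbed, so that $|\bar\phi(r)|\lesssim r^{1/2}(\|h\|+\|\sigma\|_{L^2(B_{r_0})})$ for $r\le r_0$. The last term in \eqref{radial1} is therefore at most $Cr_0^{-1}(\|h\|^2+\|\sigma\|^2_{L^2(B_{r_0})})$. On $B_{r_0}$ we have $\omega/(rg^2)\gtrsim r_0^{-3}$, so for a fixed small $r_0$ the contribution of $\sigma$ is absorbed by the left side. To conclude, note that $\omega$ is comparable to $g^2$, and that $\|gv_r\|\lesssim\|\nabla\phi\|$ because $g'/g\lesssim1/r$.
\end{proof}

\subsection{Coercivity of the energy}

Fix a radial function $0\le\vartheta\in C_c^\infty(B_1)$ and let $\ell(\xi)=\int\vartheta\xi\,dx\in\R^3$. Then $\ell(H)=0$. We normalize $\vartheta$ so that $\ell(c\cdot\nabla H)=c$ for $c\in\R^3$. Put
\[
\cQ(\xi,s)=\|\nabla\xi\|^2-\int(1-g^2)|\xi|^2+\tfrac12\|s\|^2 .
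\]
Thus $Q(\xi)=\cQ(\xi,2H\cdot\xi)$ and $2E(d)=\cQ(\phi,\sigma)$.

\begin{Lemma}\label{Le:coer}
There are $c_0,C>0$ such that, for all $\xi\in\dot H^1$ and $s\in L^2$,
\[
c_0(\|\nabla\xi\|^2+\|s\|^2)\le\cQ(\xi,s)+C\|\jx^{-1}(s-2H\cdot\xi)\|^2+C|\ell(\xi)|^2 .
\]
\end{Lemma}

\begin{proof}
\emph{Step 1. The kernel of $L$ in $\cH$ consists of the fields $c\cdot\nabla H$.} Let $L\xi=0$. By \eqref{ell}, $\xi$ is bounded and $\nabla\xi\in H^1$. After subtracting $c\cdot\nabla H$ we may assume $\xi(0)=0$. For small $t$ the map $d=H+t\xi-\frac12t^2|\xi|^2H$ is admissible. Indeed, in $L^2$ we have $\sigma=2tH\cdot\xi+O(t^2)$ and, by \eqref{h}, $h=O(t^2)$. Apply Lemma \ref{Le:radial}, divide by $t^2$ and let $t\to0$. This gives $\partial_r(\xi/g)=0$. As $\xi\in L^6$, it follows that $\xi=0$.

\emph{Step 2. Coercivity at infinity.} A tangent field $\xi$ on $S^2$, regarded as a map into $\R^3$, satisfies
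\[
\int_{S^2}|\nabla_\theta\xi|^2=\int_{S^2}(\operatorname{div}\xi)^2+(\operatorname{curl}\xi)^2\ge2\int_{S^2}|\xi|^2 .
\]
By Rellich's theorem there is then a $K$ with $\int_{S^2}|\nabla_\theta\xi|^2+K(\theta\cdot\xi)^2\ge\frac{15}8\int_{S^2}|\xi|^2$ for all $\xi\in H^1(S^2;\R^3)$. Adding Hardy's inequality for the radial derivative, we get
\[
\|\nabla\xi\|^2+K\|\theta\cdot\xi/r\|^2\ge\tfrac{17}8\|\xi/r\|^2\qquad(\xi\in\dot H^1).
\]
Choose $r_1\ge1$ with $1-g^2\le\frac{33}{16}r^{-2}$ for $r\ge r_1$. Apply the last inequality to $\eta\xi$, where $0\le\eta\le1$ vanishes on $B_{r_1}$ and equals $1$ outside $B_{2r_1}$. Since $\|\nabla(\eta\xi)\|^2=\int\eta^2|\nabla\xi|^2-\eta\Delta\eta|\xi|^2$,
\begin{equation}\label{garding}
\int(1-g^2)|\xi|^2\le\tfrac{33}{34}\|\nabla\xi\|^2+C\|\jx^{-1}H\cdot\xi\|^2+C\|\jx^{-2}\xi\|^2 .
\end{equation}

\emph{Step 3.} If the lemma is false, there are $(\xi_n,s_n)$ with $\|\nabla\xi_n\|^2+\|s_n\|^2=1$ and
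\[
\limsup\cQ(\xi_n,s_n)\le0,\qquad\|\jx^{-1}(s_n-2H\cdot\xi_n)\|+|\ell(\xi_n)|\to0 .
\]
A subsequence converges weakly to $(\xi,2H\cdot\xi)$, where $\xi\in\cH$ and $\ell(\xi)=0$. Let $\xi_n'=\xi_n-\xi$ and $s_n'=s_n-2H\cdot\xi$. Both $\jx^{-2}\xi_n'$ and $\jx^{-1}H\cdot\xi_n'$ tend to zero in $L^2$. On a ball $B_\rho$ this is Rellich's theorem. Outside $B_\rho$ their norms are at most $C/\rho+o(1)$, because $2H\cdot\xi'_n=s_n'-(s_n-2H\cdot\xi_n)$. By \eqref{garding},
\[
\cQ(\xi_n,s_n)=Q(\xi)+\cQ(\xi_n',s_n')+o(1)\ge Q(\xi)+\tfrac1{34}\|\nabla\xi_n'\|^2+\tfrac12\|s_n'\|^2+o(1).
\]
So the convergence is strong and $Q(\xi)=0$. As $Q\ge0$, we have $L\xi=0$. Step 1 and $\ell(\xi)=0$ give $\xi=0$, a contradiction.
\end{proof}

Applied to $(\tp,\ts)$, the lemma yields
\begin{equation}\label{coer}
c_0\ee^2\le2E(d)+C\big\|\jx^{-1}|\tp|^2\big\|^2+C|\ell(\tp)|^2 .
\end{equation}

The quantity $\mm$ controls the displacement of the center and the quadratic terms.

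\begin{Lemma}\label{Le:m}
Let $\phi\in H^1$, $|d|\le1$ and $\ee\le K$. Then, with constants depending on $K$,
\begin{gather*}
|a|^2+\|\nabla\phi\|^2+\|\phi\|_4^2+\|\tp\|_4^2+\|\sigma\phi\|_1+\|\tp-a\cdot\nabla H-\phi\|\lesssim\mm,\\
\big\||\tp|\,\xi\big\|\lesssim\mm^{1/2}\|\nabla\xi\|\qquad(\xi\in\dot H^1).
\end{gather*}
\end{Lemma}

\begin{proof}
Write $\tp_a=\tp(\cdot-a)$, so that $\phi=\tp_a+(H_a-H)$. For $\rho\ge C(1+|a|)$ we have $H_a-H=-a\cdot\nabla H+O(|a|^2\rho^{-2})$ on $B_\rho\setminus B_{\rho/2}$. Hence
\[
|a|\rho^{1/2}\lesssim\|H_a-H\|_{L^2(B_\rho)}\lesssim\|\phi\|+\rho\,\ee .
\]
The smallest such $\rho$ gives $|a|\lesssim\|\phi\|+\ee$. We may therefore take $\rho=C'(1+\|\phi\|/\ee)$, which gives $|a|^2\lesssim\mm$. (If $\ee=0$, let $\rho\to\infty$.)

By Proposition \ref{Pr:MP},
\begin{gather*}
\|\nabla(H_a-H)\|+\|H_a-H\|_4+\big\||H_a|^2-g^2\big\|_{6/5}\lesssim|a|,\\
\|H_a-H+a\cdot\nabla H\|\lesssim|a|^2,\qquad\big\||H_a-H|\,\xi\big\|\lesssim|a|\|\nabla\xi\| .
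\end{gather*}
The bound for $\nabla\phi$ follows, and then $\|\sigma\phi\|_1\lesssim\ee\|\phi\|+|a|\|\phi\|_6\lesssim\mm$. Next,
\[
\tp-a\cdot\nabla H-\phi=(\tp-\tp_a)-(H_a-H+a\cdot\nabla H)
\]
has $L^2$ norm $\lesssim|a|\ee+|a|^2\lesssim\mm$. Finally, at each point $|\tp_a|\le2|\phi|$ or $|\tp_a|\le2|H_a-H|$. Therefore
\[
\|\tp\|_4^4\lesssim\|\phi\|\|\tp\|_6^3+|a|^4,\qquad\big\||\tp|\,\xi\big\|^2\lesssim(\|\phi\|\|\tp\|_6+|a|^2)\|\nabla\xi\|^2 ,
\]
and the remaining bounds follow.
\end{proof}

\subsection{Almost steady direction fields}

The next result is the reason why no smallness of the data is needed.

\begin{Proposition}\label{Pr:rigid}
Let $|d_n|\le1$, $\phi_n\in H^2$, $\sup_nE(d_n)<\infty$ and $(1+\|\phi_n\|)\|h_n\|\to0$. Then $E(d_n)\to0$, and there are centers $a_n$ for which $\ee_n\to0$.
\end{Proposition}

\begin{proof}
We omit the index $n$ and allow constants to depend on $\sup E(d_n)$. Let $\lambda=1+\|\phi\|$, and choose positive numbers $\epsilon\to0$ with $\|h\|\le\epsilon/\lambda$.

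\emph{Step 1. The center.} Split the integral below at $r=\lambda^{2/3}$ and use $|\phi|\le2$ on the inner part. This gives
\begin{equation}\label{rough}
\|\nabla\phi\|^2+\|\sigma\|^2\lesssim1+\int\jx^{-2}|\phi|^2\lesssim\lambda^{2/3}.
\end{equation}
By \eqref{H2} and Agmon's inequality on the planes $x_i=s$,
\[
\int_\R\sup_{x_i=s}|\phi|^2\,ds\lesssim\|\phi\|\|\nabla^2\phi\|\lesssim\lambda^{4/3}.
\]
So there is an $s$ with $1\le s\lesssim\lambda^{4/3}$ such that $|\phi|<g(1)\le|H|$ on the boundary of $[-s,s]^3$. By degree theory $d$ has a zero $a$ in this cube, and we take it as the center. Since $\|\nabla(H_a-H)\|^2\lesssim|a|$, we have $\|\nabla\tp\|\lesssim\lambda^{2/3}$. Lemma \ref{Le:radial} applied to $\td$ gives
\[
M:=\int\jx^{-1}|g\,\partial_r(\tp/g)|^2\lesssim\epsilon\lambda^{-1/3}.
\]

\emph{Step 2. Smallness on spheres.} As $g$ is increasing, for $r>0$ and $\rho\ge2$ we have
\[
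\|\tp(r\,\cdot)\|_{L^2(S^2)}\le\int_r^\infty\|g\,\partial_r(\tp/g)\|_{L^2(S^2)}\,dr'\lesssim M^{1/2}\Big(\frac1r+\log\rho\Big)^{1/2}+\rho^{-1/2}\lambda^{2/3}.
\]
Take $\rho=\lambda^2/\epsilon$. For small $r$ use instead $|\tp|\lesssim r^{1/2}$, which follows from \eqref{H2}. We conclude that
\[
\mu:=\sup_{r>0}\|\tp(r\,\cdot)\|_{L^2(S^2)}\to0 .
\]
Ladyzhenskaya's inequality on $S^2$ gives $\|\jx^{-1}|\tp|^2\|\lesssim\mu\,\ee$. By \eqref{coer}, $\ee^2\lesssim E(d)+\mu^2$ for large $n$. Thus $\ee$ is bounded, and it remains to show that $E(d)\to0$.

\emph{Step 3. Uniform smallness.} By Step 2 and \eqref{H2}, $\tp\to0$ locally uniformly. Fix $\rho\ge2$, let $|x|\ge2\rho^{3/2}$, and take $n$ so large that $\|h\|\le1/\rho$. Since $\ee$ is bounded, $\td$ satisfies $\Theta(x,\rho)\lesssim1/\rho$. By Proposition \ref{Pr:LW}, $\Theta(x,s)\lesssim1/\rho$ for all $s\le\rho$. Hence the means of $\td$ on $B_s(x)$ and $B_{s/2}(x)$ differ by $O(\rho^{-1/2})$. We sum this over dyadic $s$ between $1/\rho$ and $\rho$, and use the $C^{1/2}$ bound below the scale $1/\rho$. On $B_\rho(x)$, the mean of $|\tp|$ and the oscillation of $H$ are $O(\rho^{-1/2})$. Altogether $|\tp(x)|\lesssim\rho^{-1/2}\log\rho$. As $\rho$ is arbitrary, $\|\tp\|_\infty\to0$.

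\emph{Step 4. The energy.} Let $\xi=\tp-\frac12|\tp|^2\td$. Then
\[
\td\cdot\xi=\tfrac12\ts+\tfrac12|\tp|^2(1-g^2-\ts),\qquad\|\nabla(\xi-\tp)\|\lesssim\|\tp\|_\infty\ee ,
\]
so $B_{\td}(\xi)=2E(d)+O(\|\tp\|_\infty\ee^2)$. By Lemma \ref{Le:m}, the field $\xi-a\cdot\nabla\td$ belongs to $H^1$ and has $L^2$ norm $\lesssim\lambda$. By \eqref{transl},
\[
|B_{\td}(\xi)|=|B_{\td}(\xi-a\cdot\nabla\td)|\lesssim\lambda\|h\|\to0 .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{stab}}

By \eqref{energy}, $\cE$ agrees almost everywhere with a left continuous nonincreasing function. This function dominates $\cE$ everywhere and satisfies \eqref{energy} for all $s\le t$. From now on we use this representative.

Since $E\ge0$, we have $\int_0^\infty D\le\cE(0)$. Testing $\phi_t+u\cdot\nabla\phi=h-u\cdot\nabla H$ with $\phi$ gives
\begin{equation}\label{L2}
\|\phi(t)\|\le\|\phi(0)\|+C\int_0^tD^{1/2}=o(t^{1/2}).
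\end{equation}
Outside any given null set we can choose times $t_n\to\infty$ with $t_nD(t_n)\to0$. Proposition \ref{Pr:rigid} applies to $d(t_n)$, so $E(d(t_n))\to0$.

We turn to the velocity. Up to a gradient,
\[
u_t-\nu\Delta u=-u\cdot\nabla u-(\nabla\phi)^Th-(\nabla H)^Th,\qquad\text{where }((\nabla H)^Th)_i=\partial_iH\cdot h .
\]
By \eqref{rough} and \eqref{L2}, the first two terms on the right are $O((1+t)^{1/6}D^{1/2})$ in $L^1$. The third is $O(D^{1/2})$ in $\dot H^{-1}$. Let $\Pi_t$ be the projection on frequencies of modulus at most $t^{-1/2}$. For $t\ge1$, Duhamel's formula gives
\[
\|\Pi_tu(t)\|\le\|\Pi_tu_0\|+C\big(t^{-\frac34+\frac16}+t^{-\frac12}\big)\int_0^tD^{1/2}\to0 .
\]
Also $\|u-\Pi_tu\|\le t^{1/2}\|\nabla u\|$. Hence $\cE(t_n)\to0$, and by monotonicity $\cE(t)\to0$.

It remains to construct $a(t)$. Let $k=\|\jx^{-1}|\tp|^2\|$, and note that $k\lesssim\ee^2$. The map $a\mapsto\ell(\tp)=\ell(d(\cdot+a,t))$ has bounded second derivatives, and its Jacobian matrix is $I+O(k^{1/2})$. Since $\phi$ is continuous in time with values in $L^2\cap L^4$, this map depends continuously on $t$ in the norm of $C^1(\R^3)$, and $k$ is continuous in $(a,t)$.

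At $T_0=t_n$, with $n$ large, we can move the center slightly so that $\ell(\tp)=0$ and $\ee$ is still small. By the implicit function theorem this center extends to a continuous curve $a(t)$ with $\ell(\tp)=0$, for as long as $k$ stays small. Along the curve \eqref{coer} gives $k\lesssim\ee^2\lesssim\cE(t)+k^2$. So by continuity $k$ stays small for all time. Consequently
\begin{equation}\label{modul}
\ell(\tp)=0,\qquad\|u\|^2+\ee^2\lesssim\cE\lesssim\|u\|^2+\ee^2\qquad(t\ge T_0),
\end{equation}
the last inequality holding for a.e. $t$. Lemma \ref{Le:m} and \eqref{L2} give $|a(t)|^2\lesssim\mm=o(t^{1/2})$. \qed

\medskip
If $\|u_0\|+\|d_0-H\|_{H^1}$ is small, the construction of $a(t)$ can be started at $T_0=0$.

\section{Decay for the linearized system}

In terms of $(u,\phi)$, and with a modified pressure, \eqref{LCD} reads
\begin{equation}\label{pert}
\begin{split}
u_t-\nu\Delta u-(\nabla H)^TL\phi+\nabla\pi&=-\nabla\cdot(u\otimes u+\nabla\phi\otimes\nabla\phi),\\
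\phi_t+L\phi+u\cdot\nabla H&=-N-u\cdot\nabla\phi .
\end{split}
\end{equation}
We fix $\kappa$ as in Theorem \ref{rate} and set $\alpha=\frac34+\frac\kappa2<1$.

\subsection{A Stokes system with friction}

Let
\[
V=\nabla H\otimes\nabla H=(g')^2\,\theta\otimes\theta+\frac{g^2}{r^2}(I-\theta\otimes\theta),\qquad V_\infty=\frac1{r^2}(I-\theta\otimes\theta).
\]
Then $0\le V\lesssim\jx^{-2}$, and $V-V_\infty=O(r^{-4})$ at infinity. We study
\begin{equation}\label{brink}
-\nu\Delta w+Vw+\nabla\pi=G,\qquad\nabla\cdot w=0 .
\end{equation}
We call \eqref{brink} with $V_\infty$ in place of $V$, and with $G=0$, the \emph{model system}. Let $[w]_\rho=\rho^{-3/2}\|w\|_{L^2(B_\rho)}$, and for $b\in\R^3$ let $U_b=\operatorname{curl}(r^\gamma\,b\times x)$.

\begin{Lemma}\label{Le:model}
The fields $U_b$ solve the model system. If $U\in H^1(B_1)$ is a weak solution of the model system, there is a $b$ with $|b|\lesssim[U]_1$ and $[U-U_b]_\rho\lesssim\rho^{3/4}[U]_1$ for $\rho\le1$.
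\end{Lemma}

\begin{proof}
Expand $U$ in vector spherical harmonics. The modes are orthogonal on every sphere, and the system does not couple them. The radial mode is a multiple of $r^{-2}\theta$, so it vanishes. A spherical harmonic $Y$ with eigenvalue $\Lambda=l(l+1)\ge2$ contributes two divergence free modes,
\[
k(r)\,\theta\times\nabla_\theta Y\qquad\text{and}\qquad\frac{\Lambda k(r)}{r^2}\,Y\theta+\frac{k'(r)}r\,\nabla_\theta Y .
\]
For the first, the solutions are $k=r^s$ with $s(s+1)=\Lambda+1/\nu$. Thus $s>1$ or $s<-2$.

For the second, $\int\nu|\operatorname{curl}U|^2+V_\infty U\cdot U$ is a multiple of $\int\nu(k''-\Lambda k/r^2)^2+(k'/r)^2\,dr$. The equation is therefore
\[
\nu\big(\partial_r^2-\Lambda r^{-2}\big)^2k=(k'/r^2)' .
\]
The function $k=r^{s+2}$ gives a field homogeneous of degree $s$. It is a solution if and only if $y=(s+2)(s-1)$ satisfies
\[
y^2-(2\Lambda-2+1/\nu)\,y+\Lambda(\Lambda-6)=0 .
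\]
For $\Lambda\ge6$ the roots are distinct and nonnegative, so $s\ge1$ or $s\le-2$. For $\Lambda=2$ one root is positive and the other lies in $(-2,0)$. The latter gives $s=\gamma$ and $s=-1-\gamma$, with $\gamma$ as in \eqref{gamma}. In every case the four exponents are distinct, so these powers span all solutions. The solutions with $s=\gamma$ are the fields $U_b$. They and their pressures belong to $H^1_{loc}$ and $L^2_{loc}$ respectively, so they are weak solutions across the origin.

Degrees $s\le-1$ are excluded by $U\in H^1$. Let $U_b$ be the part of $U$ of degree $\gamma$. The solutions with $l=1$ form a finite dimensional space, so $|b|\lesssim[U]_1$. Each mode of $U-U_b$ is a sum of at most two homogeneous fields of degrees at least $1$. For $\frac12<r<1$, its restrictions $X_j\in L^2(S^2)$ to the spheres of radius $2^{-j}r$ therefore satisfy
\[
X_{j+2}=(\lambda_1+\lambda_2)X_{j+1}-\lambda_1\lambda_2X_j\qquad\text{with }0<\lambda_1,\lambda_2\le\tfrac12 .
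\]
Hence $\|X_j\|\lesssim(1+j)2^{-j}(\|X_0\|+\|X_1\|)$, uniformly in the mode. Square this, sum over the modes and integrate in $r$.
\end{proof}

Since $r(V_\infty-V)U_b\in L^2$, the Lax--Milgram lemma provides a divergence free $W_b'\in\dot H^1$, linear in $b$, such that $W_b=U_b+W_b'$ solves \eqref{brink} in $\R^3$ with $G=0$. As $W_b'\in L^6$, we have $\rho^{-\gamma}W_b(\rho\,\cdot)\to U_b$ in $L^2(B_1)$ when $\rho\to\infty$. So $[W_b]_\rho$ is comparable to $|b|\rho^\gamma$ for large $\rho$. Interior estimates for the Stokes system give
\begin{equation}\label{Wb}
|\nabla^jW_b|\lesssim|b|\jx^{\gamma-j},\qquad j=0,1,2 .
\end{equation}

The next proof follows the compactness method of Avellaneda and Lin \cite{AL}.

\begin{Lemma}\label{Le:brink}
If $w\in H^1(B_R)$ solves \eqref{brink} and $1\le\rho\le R$, then
\[
[w]_\rho\lesssim(\rho/R)^\kappa\big([w]_R+R^{1/2}\|G\|_{L^2(B_R)}\big).
\]
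\end{Lemma}

\begin{proof}
We claim that there are $\beta\in(0,\frac14)$ and $K$ such that every solution in a ball $B_\rho$ with $\rho\ge K$ satisfies
\begin{equation}\label{onestep}
\min_b\,[w-W_b]_{\beta\rho}\le\tfrac12\beta^{1/2}\big([w]_\rho+K\rho^{1/2}\|G\|_{L^2(B_\rho)}\big).
\end{equation}
Fix $\beta$ and suppose that this fails for $w_n$, $\rho_n\ge K_n\to\infty$. Normalize the bracket on the right to be $1$. The fields $w_n(\rho_n\cdot)$ are bounded in $L^2(B_1)$. They solve \eqref{brink} with potentials $\rho_n^2V(\rho_n\cdot)\lesssim r^{-2}$, which converge to $V_\infty$, and with right sides tending to zero in $L^2$.

Away from the origin the potentials are bounded. So interior Stokes estimates bound the gradients and the normalized pressures in $L^2(B_{3/4}\setminus B_{1/2})$. Testing with a cutoff of the solution and using $V\ge0$, we get a bound in $H^1(B_{1/2})$. A subsequence then converges in $L^2(B_{1/2})$ to an $H^1$ solution $U$ of the model system. By Lemma \ref{Le:model}, $[U-U_b]_\beta\le C\beta^{3/4}$ for some $b$, with $C$ independent of $\beta$. For small $\beta$ this contradicts the failure of \eqref{onestep}. We enlarge $K$ so that $[W_b]_\rho$ is comparable to $|b|\rho^\gamma$ for $\rho\ge\beta K$.

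Let $\rho_j=\beta^jR$, $b_0=0$ and $M=R^{-1/2}[w]_R+\|G\|_{L^2(B_R)}$. Apply \eqref{onestep} successively to $w-W_{b_j}$, as long as $\rho_j\ge K$. This produces vectors $b_j$ with
\[
[w-W_{b_j}]_{\rho_j}\lesssim\rho_j^{1/2}M,\qquad|b_{j+1}-b_j|\,\rho_j^\gamma\lesssim\rho_j^{1/2}M .
\]
Since $\kappa\le\gamma$ and $\kappa<\frac12$,
\[
[w]_{\rho_j}\lesssim M\sum_{i\le j}(\rho_j/\rho_i)^\gamma\rho_i^{1/2}\lesssim(\rho_j/R)^\kappa R^{1/2}M .
\]
Every $\rho\in[1,R]$ lies below one of these radii and is comparable to it.
\end{proof}

\subsection{Decay of the adjoint flow}

The operator $L$ is nonnegative and self-adjoint on $L^2$, with domain $H^2$ and form domain $H^1$. Consider pairs $Z=(u,z)\in L^2\times L^2$ with $\nabla\cdot u=0$. In the variable $z=L^{1/2}\phi$, the linear part of \eqref{pert} corresponds to the following form on $H^1\times H^1$:
\[
\mathfrak a\big((u,z),(w,\zeta)\big)=\nu(\nabla u,\nabla w)+(L^{1/2}z+u\cdot\nabla H,L^{1/2}\zeta)-(L^{1/2}z,w\cdot\nabla H).
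\]
Let $|Z|_1^2=\nu\|\nabla u\|^2+\|L^{1/2}z\|^2$. Then $\mathfrak a(Z,Z)=|Z|_1^2$, and Hardy's inequality gives $|\mathfrak a(Z,Z')|\lesssim|Z|_1|Z'|_1$. So the form is closed and sectorial with vertex $0$. By \cite[Chapters VI and IX]{Ka} it generates a bounded analytic semigroup of contractions $S(t)$. Both $S$ and $S^*$ therefore satisfy
\begin{equation}\label{analytic}
\|\partial_t^jS(t)Z\|+t^{1/2}|\partial_t^jS(t)Z|_1\lesssim t^{-j}\|Z\|,\qquad j=0,1 .
\end{equation}
By duality,
\begin{equation}\label{dual}
\|Z-S(\tau)Z\|\lesssim\tau^{1/2}|Z|_1,\qquad\|S(\tau)(0,L^{1/2}\xi)\|\lesssim\tau^{-1/2}\|\xi\| .
\end{equation}

Let $(w,\zeta)=S(t)^*Z'$, $\psi=L^{1/2}\zeta$ and $\chi=\psi-w\cdot\nabla H$. The weak form of the adjoint equation shows that $\chi\in H^1$ and $L^{1/2}\chi=-\zeta_t\in H^1$. Thus $\chi\in H^2$, and
\begin{equation}\label{adjoint}
w_t-\nu\Delta w+(\nabla H)^T\psi+\nabla\pi=0,\qquad\psi_t+L\chi=0 .
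\end{equation}

Any $\chi\in H^1$ can be written as $\chi=\xi+c\cdot\nabla H$ with $c=\ell(\chi)$, so that $\ell(\xi)=0$. By Lemma \ref{Le:coer}, and by taking $L^2$ norms on $B_\rho$,
\begin{equation}\label{decomp}
\|\xi\|_\cH\lesssim Q(\chi)^{1/2},\qquad|c|\rho^{1/2}\lesssim\|\chi\|+\rho\,Q(\chi)^{1/2}\quad(\rho\ge1).
\end{equation}

\begin{Proposition}\label{Pr:adjoint}
Let $\|Z'\|=1$ and $t\ge1$. Decompose $\chi(t)$ as above and put $w_c=w+c$, so that $\psi=\xi+w_c\cdot\nabla H$. Then
\begin{gather}
\|\xi\|_\cH+\|\xi\|_\infty\lesssim t^{-1},\qquad\|L\xi\|\lesssim t^{-3/2},\label{adj1}\\
|w_c(x)|\lesssim\min(t^{-3/4},t^{-\alpha}\jx^\kappa),\qquad\|\nabla w\|_\infty+\|\psi\|_\infty+\|H\cdot\psi\|\lesssim t^{-\alpha}.\label{adj2}
\end{gather}
\end{Proposition}

\begin{proof}
Let $R=t^{1/2}$. By \eqref{analytic},
\[
\|\chi\|\lesssim R^{-1},\qquad Q(\chi)^{1/2}+\|w_t\|\lesssim R^{-2},\qquad\|L\chi\|+\|w_t\|_6\lesssim R^{-3}.
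\]
Now \eqref{decomp} and \eqref{ell} give \eqref{adj1} and $|c|\lesssim R^{-3/2}$.

By \eqref{adjoint}, $w_c$ solves \eqref{brink} with $G=-w_t-(\nabla H)^T\xi$, and $\|G\|\lesssim R^{-2}$. Given $x$, let $\rho=\frac14\min(\jx,R)$. Then
\[
\rho^{-3/2}\|w_c\|_{L^2(B_\rho(x))}\lesssim R^{-3/2}(\rho/R)^\kappa .
\]
This follows from Lemma \ref{Le:brink} if $\jx\le R/2$, and from $\|w\|\le1$ otherwise. On $B_\rho(x)$ we have $|V|\lesssim\rho^{-2}$, and the $L^6$ norm of $G$ there is $\lesssim\rho^{-1}R^{-2}$. The interior $W^{2,6}$ estimate for the Stokes system gives
\[
|w_c(x)|+\rho|\nabla w(x)|\lesssim R^{-3/2}(\rho/R)^\kappa+\rho^{1/2}R^{-2}\lesssim R^{-3/2}(\rho/R)^\kappa .
\]
This proves the bounds for $w_c$ and $\nabla w$. Those for $\psi$ follow from \eqref{adj1}, $|\nabla H|\lesssim\jx^{-1}$ and $|H\cdot\partial_iH|\lesssim\jx^{-3}$.
\end{proof}

\section{Decay of the velocity and of the direction field}

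\subsection{A splitting inequality}

The size of $\phi$ is not controlled by the energy, because the center moves and the sphere $|d|=1$ is curved. We correct for both effects by using
\[
\Phi=\tp+\tfrac12|\tp|^2H,\qquad P=\Phi-a\cdot\nabla H .
\]

\begin{Lemma}\label{Le:P}
Let $\phi\in H^2$, $|d|\le1$ and $\ee\le1$. Then $P\in H^2$ and
\[
\|P-\phi\|\lesssim\mm,\qquad Q(P)\lesssim\ee^2,\qquad\|LP\|\lesssim\ee+\|h\| .
\]
For every $\xi\in\cH$ with $L\xi\in L^2$,
\begin{equation}\label{Nest}
|(N,\xi)-(P-\phi,L\xi)|\lesssim(\ee^2+\mm^{1/2}\|h\|)\|\xi\|_\cH+\ee^2\|L\xi\| .
\end{equation}
\end{Lemma}

\begin{proof}
The bound for $P-\phi$ follows from Lemma \ref{Le:m}. Put $\Sigma=|\nabla\tp|+\jx^{-1}|\tp|+|\ts|$, so that $\|\Sigma\|\lesssim\ee$. We have
\begin{equation}\label{Phi}
2H\cdot\Phi=\ts-(1-g^2)|\tp|^2,\qquad|\nabla(\Phi-\tp)|\lesssim|\tp|\,\Sigma .
\end{equation}
Hence $Q(P)=Q(\Phi)\lesssim\ee^2$. The bound for $LP=L\Phi$ follows from \eqref{Phi}, \eqref{H2} and $\|\nabla\tp\|_4^2\lesssim\|\tp\|_\infty\|\nabla^2\tp\|$.

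Cutoffs of $\xi$ converge to $\xi$ in the norm $\|\xi\|_\cH+\|L\xi\|$, and $N\in L^1$. So in \eqref{Nest} we may assume that $\xi$ has compact support. By \eqref{h} the left side is then $|(h,\xi)+Q(\Phi,\xi)|$. Let $\xi'=\xi-(\tp\cdot\xi)\td$. Lemma \ref{Le:m} gives $\|\xi(\cdot+a)-\xi'\|\lesssim\mm^{1/2}\|\nabla\xi\|$, whence
\[
|(h,\xi)+B_{\td}(\xi')|\lesssim\mm^{1/2}\|h\|\|\nabla\xi\| .
\]
Moreover
\[
\td\cdot\xi'=H\cdot\xi+(\tp\cdot\xi)(1-g^2-\ts),\qquad|\nabla(\xi'-\xi)|\lesssim\Sigma|\xi|+|\tp||\nabla\xi| .
\]
We compare the integrands of $Q(\Phi,\xi)$ and $B_{\td}(\xi')$ using these relations and \eqref{Phi}. The result is
\[
|Q(\Phi,\xi)-B_{\td}(\xi')|\lesssim\int\Sigma^2|\xi|+\Sigma|\tp||\nabla\xi|\lesssim\ee^2(\|\xi\|_\infty+\|\nabla\xi\|_3).
\]
Now apply \eqref{ell}.
\end{proof}

We also need an identity. If $\phi\in H^2$ and $w$ is bounded, Lipschitz and divergence free, then
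\begin{equation}\label{stress}
(\nabla\phi\otimes\nabla\phi,\nabla w)-(N,w\cdot\nabla H)=-(h,w\cdot\nabla\phi).
\end{equation}
To see this, write $-h=-\Delta\phi+f(d)-f(H)$, integrate by parts, and use
\[
\partial_i\big(F(d)-F(H)-f(H)\cdot\phi\big)=(f(d)-f(H))\cdot\partial_i\phi+N\cdot\partial_iH .
\]

\begin{Lemma}\label{Le:split}
Let $\phi\in H^2$, $|d|\le1$, $\ell(\tp)=0$, and let $\ee$ be sufficiently small. Let $u\in H^1$ be divergence free. If $\tau\ge\max(1,\mm^2)$, then
\[
\|u\|+\ee\lesssim(\tau D)^{1/2}+\|S(\tau)(u,L^{1/2}\phi)\|+\tau^{-1/2}\mm .
\]
\end{Lemma}

\begin{proof}
Let $z=L^{1/2}P$, $z_2=(1+\tau L)^{-1}z$, $z_1=z-z_2$ and $\chi=\tau L^{1/2}z_2$. By the spectral theorem,
\[
K^2:=\|z_1\|^2+\tau\|L^{1/2}z_2\|^2=Q(P,\chi)\le\|z\|^2,
\]
and $\|\chi\|\le\tau^{1/2}\|z\|$, $Q(\chi)\le\|z\|^2$, $\|L\chi\|\le\|LP\|$. We apply the first inequality of \eqref{dual} to $(u,z_2)$ and the second to $P-\phi$. This gives
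\begin{equation}\label{split1}
\|u\|+\|z\|\lesssim\tau^{1/2}\|\nabla u\|+K+\|S(\tau)(u,L^{1/2}\phi)\|+\tau^{-1/2}\mm .
\end{equation}
If $\ee\le\|h\|$, then $K+\ee\lesssim\|h\|$ and the lemma follows.

Suppose $\|h\|\le\ee$. Then $\|\tp\|_\infty\lesssim\ee$ by \eqref{H2}. As $|\ell(\Phi)|\lesssim\ee^2$, Lemma \ref{Le:coer} and \eqref{Phi} give $\|z\|^2=Q(\Phi)\gtrsim\ee^2$. Write $\chi=\xi+c\cdot\nabla H$ as in \eqref{decomp}. Then
\[
\|\xi\|_\cH+\|L\xi\|\lesssim\ee,\qquad|c|\lesssim\tau^{1/4}\ee .
\]
By \eqref{h}, \eqref{Nest} and \eqref{stress} with $w=c$,
\[
K^2=(P-\phi,L\xi)-(h+N,\chi)=-(h,\chi+c\cdot\nabla\phi)+O\big(\ee^3+\mm^{1/2}\|h\|\ee\big).
\]
Since $\|\nabla\phi\|\lesssim\mm^{1/2}\le\tau^{1/4}$, we get $K^2\lesssim\tau^{1/2}\|h\|\ee+\ee^3$. Insert this in \eqref{split1} and use Young's inequality and the smallness of $\ee$.
\end{proof}

\subsection{Proof of Theorem \ref{rate}}

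Let
\[
\epsilon(t)=\cE(t)^{1/2}+t^{-1/2}\|\phi(t)\|,\qquad\cG(t)=\|S(\beta t)(u(t),L^{1/2}\phi(t))\| .
\]
By Theorem \ref{stab} and \eqref{L2}, $\epsilon(t)\to0$. We shall fix a small $\beta$ and then a small $\epsilon_*$, both depending only on $\nu$ and $\kappa$. Increase $T_0$ so that $\beta T_0\ge1$ and $\epsilon(t)\le\epsilon_*$ for $t\ge T_0$. For such $t$,
\begin{equation}\label{meps}
\mm\lesssim t^{1/2}\epsilon\,\ee\lesssim t^{1/2}\epsilon^2 .
\end{equation}
The letter $A$ denotes constants which depend on the solution. If $\delta$ is small, then $\epsilon(t)\lesssim\delta$ for $t\ge1$ and we can take $T_0=1/\beta$. In that case every $A$ below is $O(\delta)$.

\emph{Step 1. A recursion.} We apply Lemma \ref{Le:split} with $\tau=\beta t$. By \eqref{meps}, if $\epsilon_*$ is small compared with $\beta^{1/2}$, the hypotheses hold and the last term can be absorbed. With \eqref{modul} we obtain
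\[
\cE(t)\le C_1\big(\beta tD(t)+\cG(t)^2\big)\qquad\text{for a.e. }t\ge T_0,
\]
where $C_1\ge1$ does not depend on $\beta$. Average over $(t,2t)$, use \eqref{energy}, and fix $\beta=1/(32C_1)$. Then
\begin{equation}\label{rec}
\cE(2t)^{1/2}\le\tfrac14\cE(t)^{1/2}+C\sup_{[t,2t]}\cG,\qquad t\ge T_0 .
\end{equation}
In particular, for $0<b\le1$, a bound $\cG(t)\le At^{-b}$ implies $\cE(t)^{1/2}\le At^{-b}$.

\emph{Step 2. Two bounds for $\cG$.} Fix $t\ge T_0$ and $\|Z'\|=1$. For $0\le s\le t$, let $w,\psi,\xi,w_c$ be the functions of Proposition \ref{Pr:adjoint} at the time $(1+\beta)t-s$, which is comparable to $t$. Since $u_t\in L^{4/3}_{loc}(H^{-1})$ and $\phi_t\in L^{4/3}_{loc}(L^2)$, we may test \eqref{pert} with $(w,\psi)$. By \eqref{adjoint} the linear terms cancel, and
\begin{equation}\label{duhamel}
\frac d{ds}\big[(u,w)+(\phi,\psi)\big]=\cR:=(u\otimes u+\nabla\phi\otimes\nabla\phi,\nabla w)-(N+u\cdot\nabla\phi,\psi).
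\end{equation}
At $s=t$, the supremum of the bracket over $Z'$ is $\cG(t)$.

At $s=0$ the bracket is $O(\delta t^{-\alpha})$ by \eqref{adj2}. Indeed, an integrable divergence free field has mean zero, so $(u_0,w)=(u_0,w_c)$. The part of $\phi(0)$ orthogonal to $\theta$ has modulus $|\theta\times d_0|\in L^1$. The part parallel to $\theta$ is in $L^2$, and $\|\theta\cdot\psi\|\lesssim\|\psi\|_\infty+\|H\cdot\psi\|$.

Let $\nn=\|u\|^2+\|\nabla\phi\|^2+\|\sigma\phi\|_1+\|\phi\|_4^2$. We always have $\nn\lesssim\|u\|^2+\|\phi\|_{H^1}^2\lesssim\cE+\|\phi\|^2$. For $s\ge T_0$, Lemma \ref{Le:m} gives $\nn\lesssim\cE+\mm$. From the form of $N$,
\begin{equation}\label{R1}
|\cR|\lesssim\nn\,\big(\|\nabla w\|_\infty+\|\psi\|_\infty+\|H\cdot\psi\|\big).
\end{equation}
This gives the first bound,
\begin{equation}\label{G1}
\cG(t)\lesssim t^{-\alpha}\Big(\delta+\int_0^t\nn\,ds\Big).
\end{equation}

For $T_0\le s\le t$ we can also substitute $\psi=\xi+w_c\cdot\nabla H$ and use \eqref{stress}:
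\[
\cR=-(u\cdot\nabla u,w_c)-(h,w_c\cdot\nabla\phi)-(u\cdot\nabla\phi,w_c\cdot\nabla H)-(u\cdot\nabla\phi,\xi)-(N,\xi).
\]
By Proposition \ref{Pr:adjoint} and Lemmas \ref{Le:m} and \ref{Le:P},
\[
|\cR|\lesssim t^{-\frac34}D^{\frac12}(\|u\|+\mm^{\frac12})+t^{-1}\big(\|u\|_3\mm^{\frac12}+\ee^2+\mm^{\frac12}\|h\|\big)+t^{-\frac32}\mm .
\]
Using \eqref{meps} and $\|u\|_3\lesssim\epsilon^{1/2}D^{1/4}$, we get $|\cR|\lesssim t^{-3/4}s^{-1/4}(\epsilon^2+sD)$. Since $\int_s^\infty D\le\cE(s)$, integration by parts gives
\[
\int_{T_0}^ts^{3/4}D\,ds\le T_0^{3/4}\cE(T_0)+\int_{T_0}^ts^{-1/4}\cE\,ds .
\]
On $[0,T_0]$ we use \eqref{R1}. This gives the second bound,
\begin{equation}\label{G2}
\cG(t)\le t^{-3/4}\Big(A+C\int_{T_0}^ts^{-1/4}\epsilon(s)^2\,ds\Big).
\end{equation}

\emph{Step 3. The exponent $3/4$.} Let $Y(t)=\delta+\sup_{s\le t}(1+s)^{2/5}\cE(s)^{1/2}$. By \eqref{energy},
\begin{equation}\label{dyadic}
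\int_s^{2s}D^{1/2}\le(s\,\cE(s))^{1/2}.
\end{equation}
Together with \eqref{L2}, this gives $\epsilon(s)\lesssim Y(s)s^{-2/5}$ for $s\ge T_0$. Then \eqref{G2} yields
\[
\cG(t)\le At^{-3/4}+C\epsilon_*Y(t)\,t^{-2/5},
\]
and \eqref{rec} yields $Y(2t)\le A+(\frac12+C\epsilon_*)Y(2t)$. For small $\epsilon_*$ we conclude that $Y\le A$. So $\epsilon(s)\le As^{-2/5}$, and the integral in \eqref{G2} converges. By Step 1, $\cE(t)^{1/2}\le At^{-3/4}$.

\emph{Step 4. The $L^2$ norm.} Suppose that $\cE(t)^{1/2}\le At^{-b}$ for some $b\ge\frac34$. We have $\phi_t=h-u\cdot\nabla d$ and $\nabla d=(\nabla H+\nabla\tp)(\cdot-a)$. By \eqref{H2}, $\|\nabla\tp\|_3\lesssim1+\|h\|$. Hence $\|\phi_t\|\lesssim D^{1/2}+D$ for $t\ge T_0$. By \eqref{dyadic}, $\phi(t)$ converges in $L^2$, with an error at most $At^{1/2-b}$. In particular $\|\phi\|$ is bounded, so $\|\nabla\phi\|^2\lesssim\mm\to0$ and the limit is zero. Therefore
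\begin{equation}\label{mdecay}
\|\phi(t)\|\le At^{\frac12-b},\qquad\mm+\nn\le A^2t^{\frac12-2b}\qquad(t\ge T_0).
\end{equation}

\emph{Step 5. The exponent $\alpha$.} With $b=\frac34$, \eqref{mdecay} and \eqref{G1} give $\cG(t)\le At^{-\alpha}\log t$. By Step 1, \eqref{mdecay} then holds for some $b>\frac34$. Hence
\begin{equation}\label{nint}
\int_0^\infty\nn\,ds\le A^2 .
\end{equation}
Now \eqref{G1} gives $\cG(t)\le At^{-\alpha}$, and so $\cE(t)^{1/2}\le At^{-\alpha}$. In view of \eqref{modul}, this is \eqref{r1}. Estimate \eqref{mdecay} with $b=\alpha$ and Lemma \ref{Le:m} give \eqref{r2} and the first two bounds in \eqref{r3}.

Finally, $|\phi_t+u\cdot\nabla\phi-\Delta\phi|\lesssim|\phi|$, and the drift disappears when we test with $|\phi|^{q-2}\phi$. So Moser's iteration gives, exactly as for the heat equation, $\|\phi(t+1)\|_\infty\lesssim\|\phi(t)\|_6\lesssim\|\nabla\phi(t)\|$. This proves \eqref{r3}. \qed

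\subsection{Proof of Theorem \ref{sharp}}

Let $W=W_b$ for a fixed $b\ne0$. If $W$ were a gradient, it would be harmonic with sublinear growth, hence constant. This is impossible because $[W]_\rho\to\infty$.

Poincar\'e's formula gives $W=\operatorname{curl}\Psi$ with $\Psi(x)=\int_0^1sW(sx)\times x\,ds$. Take $\eta\in C_c^\infty(B_2)$ equal to $1$ on $B_1$. For $\rho\ge1$ put
\[
w^\rho=\operatorname{curl}\big(\eta(x/\rho)\Psi\big),\qquad\psi^\rho=w^\rho\cdot\nabla H .
\]
The fields $w^\rho$ satisfy \eqref{Wb} uniformly in $\rho$. Test \eqref{pert} with $(w^\rho,\psi^\rho)$. The two terms containing $L\phi$ cancel, and
\[
\frac d{dt}\big[(u,w^\rho)+(\phi,\psi^\rho)\big]=-(u,-\nu\Delta w^\rho+Vw^\rho)+\cR .
\]
By \eqref{R1}, $|\cR|\lesssim\nn$ uniformly in $\rho$. Let $\pi$ be the pressure of $W$, normalized to have mean zero on $B_{2\rho}\setminus B_\rho$. The field $-\nu\Delta w^\rho+Vw^\rho+\nabla(\eta(x/\rho)\pi)$ is supported in this annulus and is $O(\rho^{\gamma-2})$. Integrating over $(0,\infty)$ and using Theorem \ref{rate}, we get
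\[
|(u_0,w^\rho)+(\phi(0),\psi^\rho)|\le C\int_0^\infty\nn\,dt+C\rho^{\gamma-\frac12}\int_0^\infty\|u\|_{L^2(B_{2\rho})}\,dt .
\]
For small $\delta$, \eqref{nint} bounds the first term on the right by $C_0\delta^2$, and this defines $C_0$. As $\rho\to\infty$, the left side tends to the left side of \eqref{moment} by dominated convergence. Put $T=\rho^2$. Since $\frac12-\gamma=2(1-\alpha)$, there is a $c>0$ such that
\[
\int_0^\infty\|u\|_{L^2(B_{2\rho})}\,dt\ge2c\,T^{1-\alpha}\qquad\text{for all large }T .
\]
By \eqref{r1}, the interval $(0,T/K)$ contributes at most $AK^{\alpha-1}T^{1-\alpha}$. By $\|u\|_{L^2(B_{2\rho})}\lesssim\rho\|\nabla u\|$ and \eqref{dyadic}, the interval $(KT,\infty)$ contributes at most $AK^{1/2-\alpha}T^{1-\alpha}$. As $\frac12<\alpha<1$, for a fixed large $K$ we find
\[
c\,T^{1-\alpha}\le\int_{T/K}^{KT}\|u\|\,dt\le KT\,\big(2\cE(T/K)\big)^{1/2}
\]
for all large $T$. Both assertions follow. \qed

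\begin{Remark}
Near a constant direction field, the exponents in \cite{DS} are those of the heat equation. Near the hedgehog the optimal exponent depends on the viscosity, because $\gamma$ decreases strictly to $0$ as $\nu\to\infty$. A more viscous fluid thus relaxes at a slower power of $t$.
\end{Remark}

\begin{Remark}
For $\nu\le\frac{20}{63}$, Theorem \ref{rate} gives $\cE(t)^{1/2}=O(t^{-b})$ for every $b<1$ when the data are sufficiently localized. We have not determined the optimal rate in this range. Nor do we claim estimates which are uniform in the Ginzburg--Landau parameter.
\end{Remark}

\appendix
\section{Existence of Leray solutions in $\R^3$}

We prove Theorem \ref{exist} by Leray's regularization \cite{Ler}. Let $J$ be convolution with a nonnegative radial mollifier supported in $B_{1/j}$. Consider
\[
u_t+Ju\cdot\nabla u+\nabla p=\nu\Delta u-J\big((\nabla d)^Th\big),\qquad d_t+Ju\cdot\nabla d=h,\qquad\nabla\cdot u=0,
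\]
with data $(Ju_0,Jd_0)$. We have $|Jd_0|\le1$, and $Jd_0-H\to d_0-H$ in $H^1$ as $j\to\infty$.

A local strong solution $(u,\phi)\in C([0,T];H^2\times H^2)$ is given by the contraction principle. It satisfies $|d|\le1$ by the maximum principle. It also satisfies \eqref{energy} with equality, and the inequality in \eqref{L2}. Since $E\ge0$ and
\[
\|\nabla\phi\|^2\le2E+\|\phi\|^2,\qquad\|\Delta\phi\|\lesssim\|h\|+\|\phi\|,
\]
the functions $u$, $\phi$ and $\nabla\phi$ are bounded in $L^\infty(0,T;L^2)\cap L^2(0,T;H^1)$, uniformly in $j$. For fixed $j$ these bounds control all spatial derivatives of the drift and of the force, so the solution is global. By the Aubin--Lions lemma, a subsequence of $(u,\phi,\nabla\phi)$ converges in $L^2(0,T;L^2_{loc})$ for all $T$. The limit is a weakly continuous distributional solution with the required data and regularity.

To obtain \eqref{energy} we show that no energy escapes to infinity. Let $0\le\eta\le1$ vanish on $B_\rho$ and equal $1$ outside $B_{2\rho}$, with $|\nabla\eta|\lesssim1/\rho$. Test the equation of $\phi$ with $\eta\phi$. Gronwall's inequality gives $\sup_{[0,T]}\int\eta|\phi|^2\to0$ as $\rho\to\infty$, uniformly in $j$.

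Up to a gradient, the force equals $J((\nabla H)^TL\phi-(\nabla\phi)^T\Delta\phi)$. With this form of the force, the pressure is bounded in $L^{3/2}+L^2$ of $\R^3\times(0,T)$, and so is $\phi_t$. The fields $u$ and $\nabla\phi$ are bounded in $L^3\cap L^2$ of the same set. Test the two equations with $\eta u$ and $-\nabla\cdot(\eta\nabla\phi)$, and add. The cubic terms which do not contain $\nabla\eta$ combine to
\[
\big(\eta Ju-J(\eta u),(\nabla\phi)^T\Delta\phi\big).
\]
Since $\|\eta Ju-J(\eta u)\|_6\lesssim(j\rho)^{-1}\|J|u|\|_6\lesssim\rho^{-1}\|u\|$, this expression has time integral $O(1/\rho)$. The same holds for all terms containing $\nabla\eta$ or $\nabla H$. Apart from the dissipation, only the term with $f(d)-f(H)$ remains, and it is bounded by $C\|\eta\phi\|\|\Delta\phi\|$. Hence
\[
\sup_{[0,T]}\int\eta\,(|u|^2+|\nabla\phi|^2)\to0\qquad\text{as $\rho\to\infty$, uniformly in $j$.}
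\]
So a further subsequence of $(u,\phi)$ converges strongly in $L^2\times H^1$ at $s=0$ and at almost every $s$. At every $t$ it converges weakly. The functional $E$ is weakly lower semicontinuous on $H^1$, because $1-g^2\to0$ at infinity. Passing to the limit in the energy equality gives \eqref{energy}. \qed

\end{document}
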